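# A short proof of Omori's theorem on the handlebody Torelli group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Omori proved that, in genus $g\ge3$, the intersection of the handlebody group with the Torelli group is the normal closure $N$ of one bounding pair map. We give a direct proof. Modulo $N$, a handle slide is determined by its effect on homology, and handle slides satisfy the defining relations of $\mathrm{SL}_g(\mathbb Z)$. The theorems of Pitsch and Magnus on which the known proof rests are not used.

## 1. Introduction

Let $H$ be an oriented handlebody of genus $g$, let $D_0\subset\partial H$ be a disk, and put $\Sigma=\partial H\setminus\operatorname{int}D_0$. In the mapping class group of $\Sigma$ relative to its boundary, let $\mathcal H$ be the subgroup of classes that extend over $H$. Let $\mathcal I$ be the subgroup acting trivially on $H_1(\Sigma;\mathbb Z)$. Write $t_c$ for the right-handed Dehn twist about a curve $c$.

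Let $D_1,\dots,D_g$ be the standard meridian curves. Let $C_1$ be the longitude of the second handle, and let $C_2$ be its band sum with the curve cutting off the first handle. Thus $C_1$ and $C_2$ bound a subsurface $F\subset\Sigma$ which is an annulus with the first handle attached. This subsurface contains $D_1$, meets $D_2$ in one arc crossing the annulus, and misses the other $D_k$. The two curves also bound an annulus in $H$, so
$$\beta=t_{C_1}t_{C_2}^{-1}\in\mathcal H\cap\mathcal I .$$

**Theorem** (Omori [O, Theorem 1.2]). *For $g\ge3$, the group $\mathcal H\cap\mathcal I$ is the normal closure of $\beta$ in $\mathcal H$.*

In particular, $\mathcal H\cap\mathcal I$ is generated by genus one HBP-maps. These are the genus one bounding pair maps whose curves do not bound disks in $H$ but together bound an annulus in $H$. Every $\mathcal H$-conjugate of $\beta$ is of this kind.

**The known proof.** Omori uses the exact sequence
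$$1\to\mathcal{IL}\to\mathcal H\cap\mathcal I\to \mathrm{IA}_g\to1$$
given by the action on $\pi_1H=F_g$. His deduction is brief, but it rests on three theorems:

1. Griffiths' theorem [G] that $\mathcal H\to\operatorname{Aut}F_g$ is onto.
2. Magnus' theorem [Ma] giving a normal generator of $\mathrm{IA}_g=\ker(\operatorname{Aut}F_g\to\mathrm{GL}_g(\mathbb Z))$. Magnus derived it from a presentation of $\mathrm{GL}_g(\mathbb Z)$.
3. Pitsch's theorem [P] giving generators of the Luft–Torelli group $\mathcal{IL}$. This carries the topological difficulty. Its proof is a computation based on Nielsen's presentation of $\operatorname{Aut}F_g$, with four generators and seventeen relations.

Tsuji [T, Lemma 2.3] follows the same route, and recent work such as [Ho] quotes Omori's theorem. I know of no other proof.

**What is new.** The statement is Omori's, and the contribution here is the proof. It uses none of the three theorems above, no generating set for $\mathcal H$, and no automorphisms of free groups. The main step is to make $\mathrm{SL}_g(\mathbb Z)$ act by handle slides on cut systems modulo the normal closure of $\beta$. Each relation is checked on at most three convex curves in a disk with holes.

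Apart from basic facts about surfaces, braids and disks in handlebodies, the only input is the textbook presentation of $\mathrm{SL}_g(\mathbb Z)$. An input of this kind was already present in the known proof, through item 2.

**Presentation of $\mathrm{SL}_g(\mathbb Z)$** ([Mi, Corollary 10.3]). *For $g\ge3$, the group $\mathrm{SL}_g(\mathbb Z)$ is generated by the elementary matrices $e_{ij}$, $i\ne j$, with defining relations*

- **(S1)** $e_{ij}e_{kl}=e_{kl}e_{ij}$ *if $j\neq k$ and $i\ne l$;*
- **(S2)** $e_{ij}e_{jk}=e_{jk}e_{ik}e_{ij}$ *if $i,j,k$ are distinct;*
- **(S3)** $(e_{12}e_{21}^{-1}e_{12})^4=1$.

Given (S1), relation (S2) is the usual $[e_{ij},e_{jk}]=e_{ik}$.

Several ideas below are borrowed. Finding a kernel by lifting the relations of the quotient goes back to Magnus, Birman and Powell. The observation behind Lemma 1 appears in [O]. The first use of the lantern relation in Lemma 2 is Johnson's trick [J]. The convex picture is that of Margalit and McCammond [MM].

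From now on $g\ge3$, and $N$ is the normal closure of $\beta$ in $\mathcal H$. Clearly $N\subset\mathcal H\cap\mathcal I$. We write $\equiv$ for equality in $\mathcal H/N$.

## 2. Cut systems

A *cut system* is an ordered tuple $\Delta=(d_1,\dots,d_g)$ of disjoint oriented curves in $\Sigma$ that bound disks in $H$ and have connected complement. We consider cut systems up to isotopy.

Cutting $\Sigma$ along $\Delta$ gives a disk $S_\Delta$ with outer boundary $\partial\Sigma$ and $2g$ holes. Call the left and right sides of $d_i$ the holes $i$ and $\bar i$, and set $\bar{\bar i}=i$. Put $a_i=[d_i]\in H_1(\Sigma)$ and $a_{\bar i}=-a_i$.

The disks cut $H$ into a ball, so every simple closed curve in $S_\Delta$ bounds a disk in $H$. If such a curve encloses the set $I$ of holes, its class is $\pm\sum_{x\in I}a_x$. If it encloses exactly one of $i,\bar i$, then substituting it for $d_i$ gives another cut system, because the classes remain linearly independent.

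A *slide of $d_i$ over $d_j$*, where $i\ne j$, replaces $d_i$ by a curve $c$ that encloses exactly two holes, one from $\{i,\bar i\}$ and one from $\{j,\bar j\}$. Equivalently, $c,d_i,d_j$ bound a pair of pants in $\Sigma$ whose interior misses $\Delta$. We orient $c$ so that $[c]=a_i\pm a_j$, and call this sign the *sign* of the slide.

**The convex picture.** Draw $S_\Delta$ with small holes at the vertices of a convex polygon, in the cyclic order
$$1,2,\dots,g,\ \bar g,\dots,\bar2,\bar1 .$$
For a set $I$ of holes, let $c_I$ be the curve surrounding their convex hull, and let $t_I=t_{c_I}$. We write unions by juxtaposition. Note that $t_i=t_{\bar i}=t_{d_i}$. Nested sets give disjoint curves. Also, *a curve with only unbarred indices is disjoint from every curve with only barred indices.*

We use four standard facts.

**(a) Change of coordinates.** Let $c\subset S_\Delta$ and $c'\subset S_{\Delta'}$ be simple closed curves. Suppose a bijection between the two sets of holes respects the pairs $\{x,\bar x\}$ and matches the holes inside $c$ with those inside $c'$. Then it is induced by an element of $\mathcal H$ that takes the curves of $\Delta$ to those of $\Delta'$ and takes $c$ to $c'$.

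Indeed, the classification of surfaces gives a suitable diffeomorphism $S_\Delta\to S_{\Delta'}$ that fixes $\partial\Sigma$ and respects the gluings. The glued map extends over the disks, and then over the remaining ball.

**(b) Artin's generators.** The stabilizer $P$ of $\Delta$ in $\mathcal H$ is the image of the mapping class group of $S_\Delta$. The latter is a pure braid group extended by the twists about the holes. Hence $P$ is generated by the twists $t_x$, which are central in $P$, and the twists $t_{xy}$. See [MM, §2].

**(c) The lantern relation.** Let $I,J,K$ be disjoint nonempty sets of holes, each consecutive in the cyclic order on $IJK$. Then $t_It_Jt_Kt_{IJK}$ is the product of $t_{IJ},t_{IK},t_{JK}$ in a suitable order. See [J] or [MM, §4].

**(d) Slides connect.** Any two cut systems are related by a sequence of slides, followed by reordering and reorienting the curves. The appendix recalls the usual proof, which is unaffected by the disk $D_0$.

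## 3. Three lemmas

**Lemma 1.** *Suppose that $c\subset S_\Delta$ encloses exactly three holes: $i$, $\bar i$, and one of $j,\bar j$. Then some element of $N$ takes $d_j$ to $c$, suitably oriented, and fixes the other curves of $\Delta$. In particular $t_c\equiv t_{d_j}$.*

*Proof.* The map $\beta$ drags the first handle once around the annulus underlying $F$. It fixes $D_k$ for $k\neq2$, and it replaces the arc $D_2\cap F$ by an arc passing on the other side of the handle. So $\beta(D_2)$ can be drawn disjoint from all the $D_k$, and the region between it and $D_2$ is an annulus with the first handle attached. In other words, $\beta(D_2)$ encloses exactly $1$, $\bar1$ and one of $2,\bar2$.

This proves the lemma for one pair $(\Delta,c)$. By (a), a conjugate of $\beta$ works for any other pair. ∎

Fix a cut system $\Delta$ and its convex picture. Let $P$ be its stabilizer, and let $A\le P$ be generated by the twists $t_{\bar i}$ and $t_{\bar i\bar j}$ with only barred indices.

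**Lemma 2.** *We have $P\subset NA$ and $P\cap\mathcal I\subset N$.*

*Proof.* Lemma 1 gives
$$t_{1\bar12}\equiv t_2,\qquad t_{1\bar13}\equiv t_3,\qquad t_{1\bar123}\equiv t_{23}.$$
For the last congruence, apply it to the cut system in which $c_{23}$ replaces $d_2$. The lantern relation for $\{1,\bar1\},\{2\},\{3\}$ therefore becomes
$$t_{1\bar1}\,t_2t_3t_{23}\equiv t_2t_3t_{23}.$$
So $t_{1\bar1}\equiv1$. By (a), $t_{x\bar x}\equiv1$ for every hole $x$.

Now let $y\ne x,\bar x$. Lemma 1 gives $t_{x\bar xy}\equiv t_y$, so the lantern relation for $\{x\},\{\bar x\},\{y\}$ becomes
$$t_{xy}\,t_{\bar xy}\equiv t_x^2t_y^2. \tag{1}$$
The order on the left does not matter, since the right side is central in $P$. By (1), modulo $N$ and the central twists, barring an index just inverts $t_{xy}$. Hence every generator in (b) lies in $NA$, and $P\subset NA$.

Applying (1) twice gives $t_{\bar i\bar j}\equiv t_{ij}$. But $t_{ij}$ commutes with every generator of $A$, because the curves are disjoint. So the image of $A$ in $\mathcal H/N$ is abelian, and every $p\in P$ satisfies
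$$p\equiv\prod_i t_i^{m_i}\prod_{i<j}t_{ij}^{m_{ij}}$$
for some integers $m_i$ and $m_{ij}=m_{ji}$.

Take classes $b_i\in H_1(\Sigma)$ dual to the $a_i$ under the intersection form, with signs chosen so that $t_i(b_i)=b_i+a_i$. Since $N$ acts trivially on homology,
$$p(b_i)=b_i+m_ia_i+\sum_{j\ne i}m_{ij}(a_i+a_j).$$
If $p\in\mathcal I$, all the $m_{ij}$ vanish, and then so do all the $m_i$. Thus $p\in N$. ∎

Let $X$ be the set of $N$-orbits of cut systems, and write $[\Delta]$ for the orbit of $\Delta$.

**Lemma 3.** *The orbit of the result of sliding $d_i$ over $d_j$ depends only on $[\Delta]$, the indices $i,j$, and the sign of the slide.*

*Proof.* An element $n\in N$ carries a slide of $\Delta$ to a slide of $n\Delta$ with the same indices and sign. So we may fix $\Delta$. Reversing $d_j$ if necessary, we may take the sign to be $+$. The new curve $c$ then encloses either $\{i,j\}$ or $\{\bar i,\bar j\}$. Write $\Delta_c$ for the new system. We show that $[\Delta_c]=[\Delta_{c_{ij}}]$.

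Suppose that $c$ encloses $\{i,j\}$. By (a), $c=p(c_{ij})$ for some $p\in P$. By Lemma 2, $p=nq$ with $n\in N$ and $q\in A$. The group $A$ fixes both $\Delta$ and $c_{ij}$, so
$$\Delta_c=p\,\Delta_{c_{ij}}=n\,\Delta_{c_{ij}}.$$

Suppose that $c$ encloses $\{\bar i,\bar j\}$. Choose a curve $c'$ that encloses $\{i,j\}$ and is disjoint from $c$. Glue the pairs of pants inside $c$ and $c'$ along $d_i$. The result is a four-holed sphere bounded by $c$, $c'$ and the two sides of $d_j$. Thus, in $S_{\Delta_c}$, the curve $c'$ encloses exactly $j$, $\bar j$ and one side of $c$. Lemma 1 gives $[\Delta_c]=[\Delta_{c'}]$; the orientations agree because $N$ preserves homology classes. The first case applies to $c'$. ∎

## 4. Proof of the theorem

By Lemma 3, sliding the $i$th curve over the $j$th with sign $+$ defines a map
$$e_{ij}\colon X\to X .$$
The slide with sign $-$ defines its inverse, since we can slide back across the same pair of pants.

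We check that these maps satisfy (S1)–(S3). Start with any cut system $\Delta$ and its convex picture. By Lemma 3, we may use any convenient slide at each step. Maps are composed from right to left.

**(S1).** If $i\neq k$, perform $e_{ij}$ by $d_i\to c_{ij}$, and perform $e_{kl}$ by $d_k\to c_{\bar k\bar l}$. The two pairs of pants have disjoint interiors, and neither slide removes a curve used by the other. So both orders give the same system.

If $i=k$ and $j\neq l$, the two orders are realized by
$$d_i\to c_{ij}\to c_{ijl}\qquad\text{and}\qquad d_i\to c_{il}\to c_{ijl},$$
which again give the same system.

**(S2).** In positions $(i,j,k)$, the two sides are realized by
$$(d_i,d_j,d_k)\xrightarrow{e_{jk}}(d_i,c_{jk},d_k)\xrightarrow{e_{ij}}(c_{ijk},c_{jk},d_k)$$
and
$$(d_i,d_j,d_k)\xrightarrow{e_{ij}}(c_{ij},d_j,d_k)\xrightarrow{e_{ik}}(c_{ijk},d_j,d_k)\xrightarrow{e_{jk}}(c_{ijk},c_{jk},d_k).$$

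**(S3).** Put $w_{ij}=e_{ij}e_{ji}^{-1}e_{ij}$, and use the pair of pants inside $c_{ij}$ three times. In positions $(i,j)$ we get
$$(d_i,d_j)\xrightarrow{e_{ij}}(c_{ij},d_j)\xrightarrow{e_{ji}^{-1}}(c_{ij},-d_i)\xrightarrow{e_{ij}}(d_j,-d_i), \tag{2}$$
where a minus sign reverses orientation. Hence $w_{ij}^4=1$.

Therefore **$\mathrm{SL}_g(\mathbb Z)$ acts on $X$**. By construction, a matrix changes the column $(a_1,\dots,a_g)^{T}$ of homology classes by left multiplication. The matrices $w_{ij}$ generate the group of signed permutation matrices of determinant one. By (2), every matrix in that group acts by the corresponding reordering and reorienting of the curves.

Now let $f\in\mathcal H\cap\mathcal I$, and fix a cut system $\Delta$. By (d), $f\Delta$ is obtained from $\Delta$ by slides, followed by a signed permutation $\sigma$. Let $M\in\mathrm{SL}_g(\mathbb Z)$ be the product of the elementary matrices of these slides.

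The map $f$ fixes the linearly independent classes $a_i$, so $\sigma M=1$. In particular $\det\sigma=1$, and so
$$[f\Delta]=\sigma M\,[\Delta]=[\Delta].$$
Thus $f\Delta=n\Delta$ for some $n\in N$. Then $n^{-1}f\in P\cap\mathcal I$, which lies in $N$ by Lemma 2. Hence $f\in N$, and $\mathcal H\cap\mathcal I=N$. ∎

## Appendix. The classical fact (d)

We ignore order and orientations.

First suppose that $c\subset S_\Delta$ separates the holes $i$ and $\bar i$. Then replacing $d_i$ by $c$ is a sequence of slides. Indeed, let $x,y_1,\dots,y_m$ be the holes inside $c$, with $x\in\{i,\bar i\}$. Choose nested curves $\gamma_0,\dots,\gamma_m=c$ such that $\gamma_r$ encloses $x,y_1,\dots,y_r$. Then $\gamma_0$ is isotopic to $d_i$, and each step $\gamma_{r-1}\to\gamma_r$ is a slide.

Now let $\Delta$ and $\Delta'$ bound systems of disjoint disks $E=\bigsqcup E_i$ and $E'$ in $H$. Make $E$ and $E'$ transverse, and remove their circles of intersection by innermost disk exchanges.

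If they still meet, an outermost arc in $E'$ cuts off a half-disk that meets $E$ only in that arc, say on $E_i$. Surgery of $E_i$ along this half-disk gives two disks disjoint from $E$. Each meets $E'$ in fewer arcs than $E_i$ does. Their boundaries, together with one of the holes $i,\bar i$, bound a pair of pants in $S_\Delta$. So one of the two boundaries separates $i$ from $\bar i$, and we replace $E_i$ by the corresponding disk. Repeating this makes the two systems disjoint.

Finally, suppose that some curve $d'$ of $\Delta'$ is not isotopic to a curve of $\Delta$. The classes of $\Delta'$ are linearly independent, so $[d']$ involves some $a_i$ for which $d_i$ is not isotopic to a curve of $\Delta'$. Then $d'$ separates $i$ from $\bar i$, and we replace $d_i$ by a parallel copy of $d'$. This keeps the systems disjoint and increases the number of common curves. After at most $g$ such steps the systems agree. ∎
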